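# Josephson vortex Cherenkov radiation beyond perturbation theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the exact leading asymptotics of the Cherenkov wave emitted by a Josephson vortex in a weakly nonlocal junction. We prove that a bias current sustains a steadily moving vortex with a wake, down to zero damping. We show that the wave amplitude exceeds its first-order value by a factor larger than 2.07. We obtain the current–velocity relation with its exact prefactor. We also treat a slow vortex in a strongly nonlocal junction by matched asymptotic expansions, and find that first-order theory misses a power of the velocity there.

---

A Josephson vortex is a sine-Gordon kink only as long as the magnetic field and the phase difference are related locally. On the scale of the London depth $\lambda$ their relation is nonlocal [1,2]. Short electromagnetic waves are then slow, and a moving vortex overtakes some of them. Mints and Snapiro [3] predicted the resulting Cherenkov radiation and calculated its amplitude and friction force in first-order perturbation theory.

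Later work has shown that this radiation controls the mobility of a vortex. Numerical studies with an exponential kernel find freely moving bound states of several vortices, but no freely moving single vortex [4]. Current–velocity curves have been calculated for a vortex carrying two flux quanta [5]. Simulations of a single vortex display the wake and show that its friction limits the velocity in an underdamped junction [6]. We know of no controlled calculation of this friction. The difficulty is that the wave is exponentially small, and every order of perturbation theory contributes to its prefactor.

In this paper we calculate the prefactor for a weakly nonlocal junction and prove the result for the full nonlinear equation. We then treat the strongly nonlocal limit by a formal expansion. Matching near a complex singularity is due to Segur and Kruskal [7] and to Pomeau, Ramani and Grammaticos [8]. Akylas and Yang [9] recast it as a Volterra equation in wave number, and Stokes constants of lattice kinks were computed in Ref. [10]. The rigorous separation of a solitary wave into a core and a small oscillating tail goes back to Beale [11] and Lombardi [12]. We use these ideas below.

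The phase difference obeys the equation [1]

$$
\frac{\varphi_{tt}}{\omega_J^2}+\frac{\eta\varphi_t}{\omega_J}=\frac{\lambda_J^2}{\pi\lambda}\int K_0\Big(\frac{|x-x'|}{\lambda}\Big)\varphi_{x'x'}\,dx'-\sin\varphi+\beta. \tag{1}
$$

Here $\omega_J$ is the plasma frequency, $\lambda_J$ the Josephson length, $\eta$ the damping constant, and $\beta=j/j_c$ the bias. We measure the vortex velocity $v$ in units of $c_s=\lambda_J\omega_J$. The distance behind the vortex is $\xi=(vc_st-x)/(\lambda_J\sqrt{1-v^2})$. With $D=-i\,d/d\xi$, steady motion is described by

$$
L\varphi+\alpha\varphi'+\sin\varphi=\beta,\qquad L=D^2\mu(D/\kappa), \tag{2}
$$

$$
\kappa=\frac{\lambda_J}{\lambda}\,\frac{(1-v^2)\sqrt{1+v^2}}{v^2},\qquad \alpha=\frac{\eta v}{\sqrt{1-v^2}}. \tag{3}
$$

The symbol is $\mu(s)=(\rho^{-1}-v^2)/(1-v^2)$, where $\rho=\sqrt{1+(v^{-4}-1)s^2}$. Equivalently,

$$
\mu=\frac{1-s^2}{\nu},\qquad \nu=\frac{\rho(1+v^2\rho)}{1+v^2}=1+\frac{\rho-1}{1+v^2}+(v^{-2}-1)s^2. \tag{4}
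$$

Thus $\mu(1)=0$ and $\mu'(1)=-m$, where $m=v^2(1+v^2)$. The Cherenkov wave number is close to $\kappa$, and the sine-Gordon kink is $\varphi_0=4\arctan e^\xi$.

Let us fix any $v_0>0$ and take $v_0\le v<1$ and $0\le\alpha\le\kappa^{-2}$. All estimates are uniform in this range as $\kappa\to\infty$. The range contains the limit $\lambda/\lambda_J\to0$ at fixed velocity, as well as the region $\lambda/\lambda_J\ll1-v\ll1$ emphasized in Ref. [3].

We prove that for large $\kappa$ Eq. (2) has a solution $(\varphi,\beta)$ with

$$
\varphi=\varphi_0+O(\kappa^{-2}),\qquad \varphi-\arcsin\beta=O(e^{\xi/4})\quad(\xi\to-\infty). \tag{5}
$$

It is unique, up to translation, among solutions that obey the second condition and stay within a small fixed distance of $\varphi_0$. For $\xi\ge16\kappa$ it is

$$
\varphi=2\pi+\arcsin\beta+A\big[e^{-\alpha\xi/m}\cos\vartheta(\xi)+o(1)\big],\qquad A=\frac{8\pi\Lambda(v)}{m}\,e^{-\pi\kappa/2}, \tag{6}
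$$

where $\vartheta'=\kappa+O(1/\kappa)$. The bias current is

$$
\boxed{\ \frac{j}{j_c}=\left[\frac4\pi\,\frac{\eta v}{\sqrt{1-v^2}}+\frac{8\pi\Lambda^2(v)}{v^2(1+v^2)}\,\kappa^2e^{-\pi\kappa}\right][1+o(1)].\ } \tag{7}
$$

The function $\Lambda(v)$ is defined by Eq. (8) below. It decreases with $v$, and $2.07<\Lambda(1)<2.08$.

The proof first determines $\Lambda$. It then constructs an auxiliary kink with the resonance removed and finds its spectrum at $k=\kappa$. Finally, it restores the wake and calculates the current. We write $\hat f(k)=\int fe^{-ik\xi}d\xi$ and $\langle k\rangle=1+|k|$, and use $\lesssim$ for an inequality up to a uniform constant.

Let us begin with $\Lambda$. For $0<s<1$ put $(f\circ g)(s)=\int_0^sf(q)g(s-q)\,dq$, and consider the system

$$
U=T(U)\equiv\frac{2}{s^2}\Big(\frac E\mu-s\Big),\qquad E=s+\sum_{n\ge1}\frac{s\circ U^{\circ n}}{n!},\qquad \Lambda=E(1). \tag{8}
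$$

It has exactly one solution with $|U|\lesssim s/(1-s)$. To see this, use the norm $\|U\|=\sup(1-s)e^{-Bs}|U|/s$. Both $q/(1-s+q)$ and $(s-q)/(1-q)$ are at most $s$, so

$$
|U\circ\tilde U|\le\|U\|\,\|\tilde U\|\,s^3e^{Bs}.
$$

On any fixed ball, the terms with $n\ge2$ therefore add $O(B^{-2})$ to the Lipschitz constant of $T$. The term with $n=1$ adds at most the supremum of

$$
\frac{2(1-s)}{\mu s^3}\int_0^s\frac{t(s-t)e^{-Bt}}{1-s+t}\,dt.
$$

This is at most $1/(3\mu)<1/2$ for small $s$, and is $O(1/B)$ for the remaining $s$. Also, $\|T(0)\|$ is bounded independently of $B$. Hence $T$ contracts an arbitrarily large ball once $B$ is large. The solution is continuous in $v$ up to $v=1$, where $\nu=1$.

The iterates of $T$ starting from zero increase, and they increase with $\nu$. By Eq. (4), $\nu$ decreases with $v$, and so does $\Lambda$. The first iterate gives $\Lambda\ge1+2(1-\ln2)/v^2$, so $\Lambda$ is unbounded at low velocities.

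Let us evaluate $\Lambda(1)$. Multiplication by $s$ obeys the Leibniz rule for $\circ$, so Eq. (8) implies $sE=2(E/s\mu)\circ E$. At $v=1$ the iteration gives $E=\sum e_ns^{2n+1}$ with $e_n\ge0$ and $e_0=1$. Put $S_n=e_0+\dots+e_n$ and $\Lambda_n=2(n+1)S_n/(2n+1)$, so that $\Lambda_n\to\Lambda(1)$. Comparing coefficients, we find

$$
\Lambda_n-\Lambda_{n-1}=\frac{4(n+1)}{2n-1}\sum_{i=1}^{n-1}S_i\,e_{n-i}\,\frac{(2i)!\,(2n-2i+1)!}{(2n+2)!}. \tag{9}
$$

This gives $\Lambda_0=\Lambda_1=2$, $\Lambda_2=2.05$, $\Lambda_3=2.0657\ldots$, $\Lambda_4=2.0707\ldots$ and $\Lambda_5=2.0726\ldots$.

For $i\ge2$ the factorial ratio is largest at $i=n-1$. As long as $\Lambda_{n-1}\le2.1$, the increment (9) is therefore at most

$$
\frac{6e_{n-1}+28/(2n-1)}{(2n-1)\,2n\,(2n+1)}.
$$

The sum over $n\ge6$ is below $6(0.24)/1716+28/4840<0.007$. By induction, $2.07<\Lambda(1)<2.08$.

Let us now construct the auxiliary kink. We remove the resonance with the filter

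$$
\chi(k)=\frac{e^{-(k-\kappa)^2}+e^{-(k+\kappa)^2}}{1+e^{-4\kappa^2}},\qquad 1+b(k)=\frac{1-\chi(k)}{\mu(k/\kappa)},
$$

and solve

$$
-\varphi''+[1+b(D)]F=0,\qquad F=\sin\varphi-\sin\theta+\alpha\varphi'. \tag{10}
$$

Here $\varphi=\varphi_0+h$ and $h=\theta+u$, with $\theta$ constant and $u$ localized.

We work with real functions whose transforms are analytic in the strip $|{\rm Im}\,k|\le1/2$. For a weight $X$, evaluated at ${\rm Re}\,k$, we put $\|u\|_X=\sup|\hat u|/X$. Let $d=1+||k|-\kappa|$ and $\sigma=\pi/2-B/\kappa$, with $B$ large and $\kappa\gg B$. The weights are

$$
X=X_1+X_2,\qquad X_1=\frac{\langle k\rangle e^{-\sigma|k|}}{\kappa d},\qquad X_2=\frac{e^{-\sigma\kappa}}{d^3},
$$

$$
Y=\kappa dX,\qquad Z=\langle k\rangle^2X,\qquad X^\flat=\min(1,\langle k\rangle/\kappa)X,\qquad W=\langle k\rangle e^{-\pi|k|/2}.
$$

The weight $W$ bounds the transforms of $\sin\varphi_0$ and of $V=1-\cos\varphi_0=2\,{\rm sech}^2\xi$:

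$$
\widehat{\sin\varphi_0}=\frac{2\pi ik}{\cosh(\pi k/2)},\qquad \hat V=\frac{2\pi k}{\sinh(\pi k/2)}. \tag{11}
$$

We have $W\le Y$, $\kappa^{-2}W\lesssim X$ and $\langle k\rangle X\lesssim Y$. Equation (4) gives $|b|\lesssim\langle k\rangle^2/(\kappa d)$, so $\|b(D)F\|_Z\lesssim\|F\|_Y$.

Products are controlled by three convolution bounds, with constants independent of $B$:

$$
X*X\lesssim X^\flat,\qquad W*X\lesssim Y/B,\qquad W*X^\flat\lesssim Z/B. \tag{12}
$$

To prove them, note first that $X_2(q)\le\langle k-q\rangle^3X_2(k)$. This gives $W*X_2\lesssim X_2$ and $X_1*X_2\lesssim\kappa^{-2}X_2$. The convolution $X_2*X_2$ is smaller still, because it has an extra factor $e^{-\sigma\kappa}$.

For the remaining terms take $k\ge0$. Outside the segment $0\le q\le k$ the integrand decays exponentially with the distance from the segment. That region contributes at most a constant times $e^{-\sigma k}$ times the algebraic factors at the end points. On the segment,

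$$
\frac{\langle k-q\rangle}{d(q)}\le p(k)\equiv\begin{cases}\langle k\rangle/\kappa,&k\le\kappa,\\ d(k),&k>\kappa.\end{cases}
$$

The weight $W(k-q)$ also supplies the factor $e^{-B(k-q)/\kappa}$, whose integral is at most $\kappa/B$. Consequently,

$$
X_1*X_1\lesssim\frac{\langle k\rangle p^2e^{-\sigma k}}{\kappa^2},\qquad W*X_1\lesssim\frac{\langle k\rangle p\,e^{-\sigma k}}{B}.
$$

These imply the first two bounds in (12). Inserting the factor $\langle q\rangle/\kappa$ gives the third.

We also need to invert the linearized operator. The problem

$$
-u''+u-V(u+\theta)=g,\qquad \int u\,{\rm sech}\,\xi\,d\xi=0 \tag{13}
$$

has a unique localized solution, with $\theta$ fixed by orthogonality to ${\rm sech}\,\xi$. We claim that $\kappa^2|\theta|+\|u\|_X\lesssim\|g\|_Z$.

Let $\|g\|_Z=1$. Then $e^{|\xi|/2}g$ has $L^2$ norm $O(\kappa^{-2})$, and variation of constants gives $|\theta|+e^{|\xi|/2}|u|\lesssim\kappa^{-2}$. The relation $(1+k^2)\hat u=\widehat{Vu}+\theta\hat V+\hat g$ now proves the claim on any fixed interval $|k|\le k_0$.

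For larger $k$ we use $\hat V\le4\pi W$ on the real axis. If $q$ lies between $0$ and $k$, and $|k|\le\kappa$, then $d(q)\ge d(k)$. Therefore

$$
2\,W*X\le\big[\tfrac13+O(1/|k|)\big]k^2X\qquad(k_0\le|k|\le\kappa).
$$

For $|k|>\kappa$, Eq. (12) gives $W*X\lesssim k^2X/B$. Thus the map $\hat u\mapsto\widehat{Vu}/(1+k^2)$, restricted to $|k|\ge k_0$, has norm at most $1/2$ for large $k_0$ and $B$. This holds both in the $X$ norm and in the unweighted supremum norm. Its Neumann series proves the claim.

Equation (10) has the form (13) with $g=-N-\alpha\varphi'-b(D)F$, where

$$
N=\sin\varphi_0(\cos h-1)-V(\sin h-h)+(\sin h-\sin\theta-u),
$$

$$
F=\sin\varphi_0\cos h-V\sin h+(\sin h-\sin\theta)+\alpha\varphi'.
$$

Consider a fixed ball in the norm $\kappa^2|\theta|+\|u\|_X$. By (12), the series for $\cos h-1$ and $\sin h-h$ converge there. Each is a constant $O(\kappa^{-4})$ plus a function whose transform is $O(X^\flat)$.

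The other two bounds in (12) show that $N$ has Lipschitz constant $O(1/B)$ in the $Z$ norm, and that $F$ has Lipschitz constant $O(1/B)$ in the $Y$ norm. The term $\alpha u'$ adds $O(\kappa^{-2})$. At $h=0$, $\|g\|_Z$ is bounded independently of $B$. We choose the radius of the ball first, then $B$, then $\kappa$, and obtain a contraction. From now on $B$ is fixed.

The fixed point $\varphi_*=\varphi_0+\theta_*+u$ satisfies $|\theta_*|+e^{|\xi|/2}|u|\lesssim\kappa^{-2}$. Applying $\mu(D/\kappa)$ to Eq. (10), we get

$$
L\varphi_*+\alpha\varphi_*'+\sin\varphi_*-\sin\theta_*=R,\qquad R=\chi(D)F. \tag{14}
$$

With $\varepsilon=e^{-\pi\kappa/2}$, the residual obeys $|\hat R|\lesssim\kappa\varepsilon e^{-d}$ throughout the strip.

Let us now calculate $\hat R(\kappa)=\hat F(\kappa)$. For $0<s\le1$ define

$$
U_\kappa(s)=\frac{i\kappa}{2\pi}\,e^{\pi\kappa s/2}\hat u(\kappa s),\qquad E_\kappa(s)=\frac{e^{\pi\kappa s/2}}{4\pi i\kappa}\,\hat F(\kappa s).
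$$

The bound on $u$ gives $|U_\kappa|\lesssim(s+1/\kappa)/(1-s+1/\kappa)$. Take any sequence of parameters with $\kappa\to\infty$. Along a subsequence, $v$ converges and $U_\kappa$ converges weakly on every interval $[0,s]$ with $s<1$. The limit $U$ satisfies $|U|\lesssim s/(1-s)$.

In the proof of (12), the region outside the segment and the terms with $X_2$ contribute $O(1/\kappa)$ after this rescaling. The rescaled transform of $(iu)^n$ is therefore $U_\kappa^{\circ n}+o(1)$ for $s<1$, and it converges weakly to $U^{\circ n}$. It is bounded by ${\rm const}^n(s+1/\kappa)/(1-s+1/\kappa)$.

By Eq. (11), at large positive $k$ the transform of $\sin\varphi_0$ is asymptotic to $4\pi ike^{-\pi k/2}$, and that of $-V$ to $i$ times this. The first two terms of $F$ thus combine into a convolution with the series for $e^{iu}$. The other terms, and the corrections from $\theta_*$, vanish in the limit.

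It follows that $E_\kappa(s)$ tends to the series $E(s)$ of Eq. (8). This remains true at $s=1$, because the kernel $s-q$ cancels the growth at $q=1$ and the integrands stay bounded.

The transform of Eq. (10) is $k^2\hat u=\widehat{\sin\varphi_0}-(1+b)\hat F$, and its limit for $s<1$ is $U=T(U)$. Since that equation has a unique solution,

$$
\hat R(\kappa)=4\pi i\kappa\varepsilon\,[\Lambda(v)+o(1)]. \tag{15}
$$

Let us now restore the wake. Put $\varphi=\varphi_*+\theta_1+w$ and $\beta=\sin(\theta_*+\theta_1)$. Equation (2) becomes

$$
M(D)w=g\equiv-R+V_*(\theta_1+w)-\mathcal N,\qquad M(k)=\cos\theta_*+i\alpha k+k^2\mu(k/\kappa). \tag{16}
$$

Here $V_*=\cos\theta_*-\cos\varphi_*=V+O(\kappa^{-2}e^{-|\xi|/2})$, and

$$
\mathcal N=\sin\varphi-\sin\varphi_*-(\theta_1+w)\cos\varphi_*-[\beta-\sin\theta_*-\theta_1\cos\theta_*].
$$

This remainder vanishes at $\theta_1=w=0$ and satisfies

$$
|\partial_w\mathcal N|\lesssim|w|+|\theta_1|,\qquad |\partial_{\theta_1}\mathcal N|\lesssim|w|+|\theta_1|e^{-|\xi|/2}. \tag{17}
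$$

In the strip, $M=1+k^2+O(\langle k\rangle^4/\kappa^2)$ and $|\mu(s)|\gtrsim|1-s^2|/(1+|s|^2)$. By Rouché's theorem, the only zeros of $M$ there are $k_p=\kappa+O(1/\kappa)$ and $-\bar k_p$. On the edges of the strip, $|M|\gtrsim\langle k\rangle^2d/(\kappa+|k|)$.

Put $r=i/M'(k_p)$ and $\gamma={\rm Im}\,k_p$. At $\alpha=0$ the root is real and $r$ is imaginary. Differentiation with respect to $\alpha$ at fixed $\theta_*$ gives

$$
\gamma=\frac\alpha m\,[1+O(1/\kappa)],\qquad {\rm Im}\,r=-\frac{1+O(1/\kappa)}{m\kappa},\qquad {\rm Re}\,r=O(\alpha).
$$

We define the Green function $G$ by integrating $e^{ik\xi}/(2\pi M)$ along ${\rm Im}\,k=-1/2$. For $\xi>0$ we move the contour to the upper edge. With $\Theta$ the step function,

$$
G=2\Theta(\xi)\,{\rm Re}(re^{ik_p\xi})+G_0,\qquad G_0=\tfrac12e^{-|\xi|}+O\Big(\frac{\ln\kappa}{\kappa}e^{-|\xi|/2}\Big). \tag{18}
$$

The error is the integral of $|M^{-1}-(1+k^2)^{-1}|$ along an edge. The same contour shift gives

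$$
G*R=2\Theta(\xi)\,{\rm Re}\big[r\hat R(k_p)e^{ik_p\xi}\big]+O(\varepsilon e^{-|\xi|/2}). \tag{19}
$$

By Cauchy's estimate, $\hat R(k_p)$ also obeys Eq. (15).

We need two more properties of $G_0$. Since $M(k)-M(-k)=2i\alpha k$, its odd part is $O(\alpha e^{-|\xi|/2})$, and so is the derivative of that part, apart from a point mass $O(\alpha)$ at the origin. Since $k/M$ is square integrable on the edges, the derivative $\Gamma$ of its even part satisfies $\int e^{|\xi|/4}|\Gamma|\,d\xi\lesssim1$.

We solve $w=G*g$ in the norm $|\theta_1|+\sup|w|/\Omega$, where $\Omega=e^{\xi/4}$ for $\xi<0$ and $\Omega=e^{\xi/\kappa}$ for $\xi>0$. Convolution with $G$ is uniformly bounded in this norm. Put $\delta=e^{-\kappa}$, so that $\delta^2\ll\varepsilon\ll\delta$. As in center manifold theory, we temporarily clip $w$ to the interval $[-\delta,\delta]$ inside $\mathcal N$.

The operator $(\theta_1,w)\mapsto w-\tfrac12e^{-|\xi|}*[V(\theta_1+w)]$ has a bounded inverse under the condition $\int w\,{\rm sech}\,\xi\,d\xi=0$. Indeed, subtracting the right-hand side from $w$ reduces it to the problem (13) with a localized source.

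The remaining linear terms have norm $O(\ln\kappa/\kappa)$, by (18). The nonlinear term has Lipschitz constant $O(\delta)$ on the ball of radius $\delta$, by (17). The source (19) has norm $O(\varepsilon)$. There is therefore a fixed point with

$$
|\theta_1|\lesssim\varepsilon,\qquad |w|\lesssim\varepsilon\,\Omega. \tag{20}
$$

Let us show that the clipping is never active. Up to $\xi_0=16\kappa$ this follows from (20). Beyond this point we write

$$
w=2\,{\rm Re}\,a+w_0,\qquad w_0=G_0*g,\qquad a(\xi)=r\int_{-\infty}^\xi e^{ik_p(\xi-t)}g(t)\,dt.
$$

Equations (15) and (20) give $2|a(\xi_0)|=A[1+o(1)]$, with $A$ as in Eq. (6).

We have $|g|\lesssim\delta$ everywhere. For $\xi>0$, $g=-\mathcal N_\infty(w)+O(e^{-\xi/4})$, where $\mathcal N_\infty=O(\delta^2)$ is the clipped remainder at $\xi=\infty$. Hence $g=O(\delta^2)$ for $\xi\ge8\kappa$, and $w_0,w_0'=O(\delta^2)$ for $\xi\ge\xi_0$.

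The amplitude obeys $a'=ik_pa+rg$. Write $\bar r=c_1ik_p+c_2$ with real $c_1=O(\kappa^{-2})$ and $c_2=O(\alpha)$. For $\xi\ge\xi_0$ we then have

$$
(|a|^2)'=-2\gamma|a|^2+c_1(w'-w_0')g+O\big(\alpha\delta^2(|a|+\delta^2)\big).
$$

Both products with $g$ are total derivatives, up to small errors. With $\Phi(w)=\int_0^w\mathcal N_\infty$,

$$
w'g=-[\Phi(w)]'+O(\delta e^{-\xi/5}).
$$

Since $\Gamma$ is odd, $w_0'g=-J'+O(\alpha\delta^4)$, where

$$
J=\int_0^\infty\Gamma(t)\int_0^tg(\xi+t')\,g(\xi+t'-t)\,dt'\,dt=O(\delta^4).
$$

The quantity $I=|a|^2+c_1(\Phi-J)$ differs from $|a|^2$ by $O(\delta^2(|a|+\delta^2))$. It satisfies

$$
I'=-2\gamma I+O\big(\alpha\delta^2(|a|+\delta^2)\big)+O(\delta e^{-\xi/5}).
$$

The first error is proportional to $\alpha$, as is $\gamma$, so it cannot accumulate. The integral of the second over $\xi\ge\xi_0$ is $o(\varepsilon^2)$. As long as $|a|\le A$, we therefore have

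$$
|a(\xi)|^2=|a(\xi_0)|^2e^{-2\gamma(\xi-\xi_0)}+o(\varepsilon^2). \tag{21}
$$

By continuity this holds for all $\xi\ge\xi_0$. Thus $w=O(\varepsilon)$ everywhere, and we have a solution of Eq. (2) that obeys (5).

The phase $\vartheta=\arg a$ satisfies $\vartheta'=\kappa+O(1/\kappa)$ while $|a|\ge\delta^2$. Once $|a|$ falls to $\delta^2$, the wave stays within the error term and we may continue $\vartheta$ linearly. This proves Eq. (6).

For uniqueness, take another solution that is close to $\varphi_0$ and decays ahead as in (5). A small translation makes its $w$ orthogonal to ${\rm sech}\,\xi$. It satisfies $w=G*g$, because $M$ has no zeros on ${\rm Im}\,k=-1/8$ and $e^{-\xi/8}w$ is integrable. We apply (17) to the difference of the two solutions, varying $\theta_1$ at the $w$ already constructed. The norm of the difference is then at most half of itself, so it vanishes.

Let us now find the current. Put $\psi=\varphi_*'$. Multiplying Eq. (14) by $\psi$ and integrating, and separately differentiating Eq. (14), we obtain

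$$
\alpha\!\int\!\psi^2-2\pi\sin\theta_*=\int\! R\psi,\qquad (L-\alpha\partial_\xi+\cos\varphi_*)\psi=R'-2\alpha\psi'.
$$

The difference of Eqs. (2) and (14) is

$$
(L+\alpha\partial_\xi+\cos\varphi_*)(\theta_1+w)=\beta-\sin\theta_*-R+O(\varepsilon^2).
$$

We multiply it by $\psi$, integrate, and use the two preceding identities:

$$
2\pi\beta=\alpha\!\int\!\psi^2+\int\! R'w+O(\alpha\varepsilon+\varepsilon^2),\qquad \int\!\psi^2=8+O(\kappa^{-2}). \tag{22}
$$

In the second integral we substitute $w=-G*R+G*(g+R)$. As in Eq. (19), $\int R'(\xi)G(\xi-t)\,d\xi$ is $O(\kappa\varepsilon)$ and decays as $e^{-t/2}$ for $t>0$. The term with $g+R$ therefore contributes $O(\kappa\varepsilon^2)$.

In $\int R'(G*R)$ only the odd part of $G$ survives. With $k_1={\rm Re}\,k_p$, this part is $-{\rm Im}\,r\,\sin k_1\xi+O(\alpha\langle\xi\rangle)$. Hence

$$
\int R'w=-k_1\,{\rm Im}\,r\,|\hat R(k_1)|^2+O(\kappa\varepsilon^2+\alpha\kappa^3\varepsilon^2). \tag{23}
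$$

By Eq. (15), the main term is $16\pi^2\Lambda^2\kappa^2\varepsilon^2[1+o(1)]/m$. Equations (22) and (23) give Eq. (7), which completes the proof.

Let us compare the result with Ref. [3]. The first term of Eq. (7) is the usual Ohmic friction [13]. Its additivity with the radiation friction, argued there from energy conservation, is now established even when the radiation dominates.

For large $\kappa$, the first-order amplitude in Eq. (16) of Ref. [3] is $|f_0|=4\pi\varepsilon/m$. The true coefficient of the complex exponential is $A/2=\Lambda|f_0|$. Near the Swihart velocity, $\kappa\approx2\sqrt2(\lambda_J/\lambda)(1-v)$, and the radiative part of the current is

$$
\frac{j_r}{j_c}\approx32\pi\Lambda^2(1)\,\frac{\lambda_J^2}{\lambda^2}\,(1-v)^2e^{-\pi\kappa}. \tag{24}
$$

The exponent agrees with Eq. (25) of Ref. [3], but the prefactor differs by $8\Lambda^2(1)(1-v)\approx34(1-v)$. This ratio has three origins:

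- The higher orders of perturbation theory give $\Lambda^2$.
- The real amplitude is twice the complex coefficient, which gives $4$.
- The wave energy follows the vortex at the group velocity $v_g$, which gives $1-v_g/v\approx2(1-v)$.

Let us now consider the strongly nonlocal limit $\lambda\gg\lambda_J$, which describes the Abrikosov–Josephson vortex [1]. Here we use matched asymptotic expansions [7,8] without error bounds. The result, Eq. (28), is therefore a formal asymptotic formula and not a theorem.

We set $\eta=0$ and measure $\xi$ in units of the core length $\lambda_J^2/\lambda$. For a slow vortex, Eq. (1) becomes

$$
Q^{-1}\varphi''+|D|\varphi+\sin\varphi=\beta,\qquad Q=\Big(\frac{\lambda_J}{\lambda v}\Big)^2\gg1. \tag{25}
$$

We neglect the exponentially small $\beta$ and expand $\varphi=\pi+2\arctan\xi+u_1/Q+\dots$, with $u_1$ odd. For $k>0$,

$$
(1+k)\hat u_1-\int e^{-|k-q|}\hat u_1(q)\,dq=-2\pi ike^{-k}.
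$$

The solution is $\hat u_1=-\pi ie^{-k}[2\ln(1+k)+k/(1+k)]$, for which the integral equals $-\pi ie^{-k}[2(1+k)\ln(1+k)-k]$. Its behavior at large $k$ determines $\varphi$ near the singularity $\xi=-i$. With $\zeta=1-i\xi$ and Euler's constant $\gamma_E$,

$$
\varphi'\approx\frac1\zeta+\frac{3/2-\gamma_E-\ln\zeta}{Q\zeta^2}.
$$

The logarithm displaces the singularity. We put

$$
\varphi'=QH(z),\qquad z=Q\zeta-\ln Q-\tfrac32+\gamma_E, \tag{26}
$$

and matching requires $1/H=z+\ln z+o(1)$ at large $z$.

Near the singularity, $|D|$ acts as $-i\,d/d\xi$ and $\sin\varphi\approx e^{i\varphi}/2i$. Equation (25) gives $e^{i\varphi}=-2Q(H+H_z)$, and therefore $(H+H_z)_z=-H(H+H_z)$. Setting $H_z=-P(H)$, we find $P=H^2-HP+PP_H$. Its series solution $P=\sum_{n\ge2}P_nH^n$ has

$$
P_2=1,\qquad P_n=-P_{n-1}+\frac{n+1}{2}\sum_{i=2}^{n-1}P_iP_{n+1-i}. \tag{27}
$$

The first coefficients are $1,1,4,23,166,1410$. The equation linearized about this series has the solution $H^{-2}e^{-1/H}$ to leading order, which corresponds to the growth $P_n\sim C\,(n+1)!$.

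The constant $C$ does not vanish. For $n\ge6$, Eq. (27) gives $P_n\ge nP_{n-1}+(n+1)P_{n-2}$. Thus $P_n/(n+1)!$ is never below the smaller of its two predecessors, and $C\ge23/720$.

The absence of a wave ahead of the vortex selects the Borel sum of the series on one side of the positive $z$ axis. Crossing this axis switches on the difference of the two sums. To leading order, its effect on the phase is

$$
|\delta\varphi|=|\delta H|=|\delta P|=2\pi C\,|H^{-2}e^{-1/H}|=2\pi C\,|ze^{-z}|.
$$

Away from the singularity this term is a WKB wave with local wave number $Q+\cos\varphi$. Up to a constant phase it is

$$
\frac A2\,e^{i(Q+1)\xi}\,\frac{1-i\xi}{1+i\xi}\approx\frac A4\,e^{Q+1}\zeta e^{-Q\zeta}\qquad(\zeta\to0).
$$

We match the two expressions using Eq. (26). The energy balance $2\pi\beta=k_p|M'(k_p)|A^2/4$, with $k_p\approx Q$ and $|M'|\approx1$, then gives the current:

$$
A\approx8\pi Ce^{1/2-\gamma_E}\,Q^2e^{-Q},\qquad \frac{j}{j_c}\approx8\pi C^2e^{1-2\gamma_E}\,Q^5e^{-2Q}. \tag{28}
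$$

First-order theory gives only $A\sim e^{-Q}$. One extra power of $Q$ comes from the displaced singularity, and the other from refraction of the wave in the core. In this limit first-order theory underestimates the friction by a factor proportional to $v^{-8}$.

In summary, we have constructed the steadily driven, radiating vortex of a weakly nonlocal junction and proved the leading asymptotics (6) and (7) of its wake and its current–velocity relation. For a slow vortex in a strongly nonlocal junction we have derived the formal law (28). These results concern weak radiation. They do not address the stability of the motion, or the region $\kappa\sim1$ where the instability of Ref. [6] sets in.

---

[1] A. Gurevich, Phys. Rev. B **46**, 3187 (1992).

[2] A. A. Abdumalikov, G. L. Alfimov, and A. S. Malishevskii, Supercond. Sci. Technol. **22**, 023001 (2009).

[3] R. G. Mints and I. B. Snapiro, arXiv:cond-mat/9406037; Phys. Rev. B **52**, 9691 (1995). Our comparison and equation numbers refer to the arXiv version.

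[4] G. L. Alfimov, A. S. Malishevskii, and E. V. Medvedeva, arXiv:1312.5091, and references therein.

[5] A. S. Malishevskii, V. P. Silin, and S. A. Uryupin, Fiz. Tverd. Tela **43**, No. 1 (2001).

[6] A. Sheikhzada and A. Gurevich, Sci. Rep. **5**, 17821 (2015); Phys. Rev. B **95**, 214507 (2017).

[7] H. Segur and M. D. Kruskal, Phys. Rev. Lett. **58**, 747 (1987).

[8] Y. Pomeau, A. Ramani, and B. Grammaticos, Physica D **31**, 127 (1988).

[9] T. R. Akylas and T.-S. Yang, Stud. Appl. Math. **94**, 1 (1995).

[10] O. F. Oxtoby, D. E. Pelinovsky, and I. V. Barashenkov, Nonlinearity **19**, 217 (2006).

[11] J. T. Beale, Commun. Pure Appl. Math. **44**, 211 (1991).

[12] E. Lombardi, *Oscillatory Integrals and Phenomena Beyond All Algebraic Orders*, Lecture Notes in Mathematics 1741 (Springer, 2000).

[13] D. W. McLaughlin and A. C. Scott, Phys. Rev. A **18**, 1652 (1978).
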